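\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ol}{\overline}

\title{Scattered families and rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a bipartite graph, $2n-1$ matchings of size $n$ force a rainbow matching of size $n$. Bar\'at, Gy\'arf\'as and S\'ark\"ozy conjectured that $2n$ matchings do so in every graph, and $2n-1$ if $n$ is odd. We prove this for all families in which no edge belongs to more than $cn$ matchings, where $c>0$ is an absolute constant. More precisely, if all but $\mu$ edges lie in at most $\mu$ matchings, then $n+O(\sqrt{\mu n}\log^4(2n/\mu))$ matchings suffice. So $(1+o(1))n$ matchings are enough whenever $\mu=o(n)$, and this range of $\mu$ cannot be enlarged. We also show that, for large $n$, the conjecture holds as soon as some $n^{0.94}$ of the matchings are pairwise edge-disjoint.
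\end{abstract}

\maketitle

\section{Introduction}

Let $\M=(M_1,\ldots,M_m)$ be a family of matchings in a graph, with repetitions allowed. Its members are called {\em colors}. A set of edges is {\em $\M$-rainbow} if its edges can be assigned distinct colors, each edge lying in the color assigned to it. As in \cite{abkk}, the notation $(m,n)\to k$ means that in every graph, every family of $m$ matchings of size $n$ has a rainbow matching of size $k$.

For bipartite graphs, the number of colors needed when $k=n$ was found by Drisko \cite{drisko}, and in the following form by Aharoni and Berger \cite{ab}:

\begin{theorem}
Every family of $2n-1$ matchings of size $n$ in a bipartite graph has a rainbow matching of size $n$.
\end{theorem}

Taking $n-1$ copies of each perfect matching of the cycle $C_{2n}$ shows that $2n-2$ matchings are too few. The central problem for general graphs goes back to Bar\'at, Gy\'arf\'as and S\'ark\"ozy \cite{bgs}; see also \cite{abchs}.

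\begin{conjecture}\label{conj}
$(2n,n)\to n$ for even $n$, and $(2n-1,n)\to n$ for odd $n$.
\end{conjecture}

The published bounds that apply to all families are close to $3n$:

\begin{theorem}\cite{abchs,abkk}\label{thm:3n}
$(3n-2,n)\to n$ for all $n$, and $(3n-3,n)\to n$ for $n\ge 3$.
\end{theorem}

In the cycle example, and in the examples derived from the badges of \cite{abkk}, many edges are shared by many colors. It is natural to ask whether this is the only reason for needing substantially more than $n$ colors.

Earlier results in this direction concern edge-disjoint matchings. Chakraborti and Loh \cite{cl} proved that $2n+o(n)$ of these suffice, and raised the question of reaching $(1+\varepsilon)n$. Delcourt and Postle \cite{dp} reached it in bipartite graphs. Edge multiplicities $o(n)$ were treated by Keevash and Yepremyan \cite{ky}, who found a rainbow matching of size $n-O_\varepsilon(1)$ given $n$ matchings of size $(1+\varepsilon)n$. Munh\'a Correia, Pokrovskiy and Sudakov \cite{mps} then found one of size $n$, with no assumption on multiplicities. These last two results need the matchings to be larger than the rainbow matching sought, so they do not apply to Conjecture~\ref{conj}.

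\begin{definition}
Let $\mu$ be a positive integer. A family of matchings is {\em $\mu$-scattered} if at most $\mu$ edges belong to more than $\mu$ of its members.
\end{definition}

Our main result answers the question above in all graphs. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that for all $1\le\mu\le n$, every $\mu$-scattered family of at least
\[
n+K\sqrt{\mu n}\,\log^4(2n/\mu)
\]
matchings of size $n$, in any graph, has a rainbow matching of size $n$.
\end{theorem}

In particular $(1+o(1))n$ matchings suffice when $\mu=o(n)$. We shall see in Observation~\ref{obs:lower} that this fails whenever $\mu$ is linear in $n$.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item For every $\varepsilon>0$ there is $\delta>0$ with the following property. If a family of at least $(1+\varepsilon)n$ matchings of size $n$ has no rainbow matching of size $n$, then more than $\delta n$ edges belong to more than $\delta n$ matchings each.
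\item There is $c>0$ such that Conjecture~\ref{conj} holds for every family in which no edge lies in more than $cn$ matchings. It also holds for every family in which two independently chosen random members share at most $cn$ edges on average.
\end{enumerate}
\end{corollary}

This does not settle Conjecture~\ref{conj} in full. Families with linearly many edges of linear multiplicity, among them the extremal ones, are not covered.

Like Theorem~\ref{thm:3n}, our theorem follows from a statement on alternating paths.

\begin{definition}
Let $F$ be a matching. An {\em augmenting $F$-alternating path}, or {\em $F$-AAP}, is a path whose edges lie alternately outside and inside $F$, and whose two ends are not covered by $F$. It is {\em $\U$-rainbow} if its edges outside $F$ form a $\U$-rainbow set.
\end{definition}

It was shown in \cite{abchs} that any $2|F|+1$ matchings larger than $F$ yield a rainbow $F$-AAP. The badges of \cite{abkk} show that $2|F|$ may not. For scattered families far fewer are needed, and the path is short:

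\begin{theorem}\label{thm:path}
There is an absolute constant $K$ such that the following holds for all $1\le\mu\le n$. Let $F$ be a matching of size at most $n$, and let $\U$ be a $\mu$-scattered family of
\[
u\ge K\sqrt{\mu n}\,\log^4(2n/\mu)
\]
matchings, each larger than $F$. Then there is a $\U$-rainbow $F$-AAP with at most $K\mu(1+n/u)\log^4(2n/\mu)$ edges outside $F$.
\end{theorem}

Both bounds here are sharp up to the logarithmic factor (Observation~\ref{obs:path}).

Two ingredients of the proof come from earlier work. One is to grow a rainbow subgraph while following its Gallai--Edmonds decomposition, as in \cite{abchs}. The other is a hierarchy of vertices reachable in many ways, as in \cite{ky,mps}. The first method by itself may spend a color on every vertex of $F$. We spend colors on only a small set of vertices, from which the rest are reached by short paths, and use a count of Tutte--Berge type to show that such a set can always be extended economically.

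In the last section we prove a generalization in which $n$ of the matchings are arbitrary and only $o(n)$ further ones are assumed to be scattered.

\subsection{Terminology}
The edges of the fixed matching $F$ are called {\em rungs}. If $v$ is covered by $F$, then $\ol v$ is the other end of its rung, and for a set $S$ of such vertices $\ol S=\{\ol v: v\in S\}$. The {\em length} of an alternating path is the number of its edges outside $F$. For a matching $M$ and a vertex set $J$, we write $\kappa_M(J)$ for the number of vertices of $J$ that $M$ does not match to a vertex of $J$. If $|J|$ is odd, then $\kappa_M(J)\ge1$.

\section{Shifts}

The limits of our theorems are shown by the usual correspondence between rainbow matchings and zero sums (see \cite{akz}). Consider the complete bipartite graph on the vertices $x_i,y_i$, $i\in\mathbb Z_n$. For an integer $a$, the {\em shift} $M_a$ is the perfect matching $\{x_iy_{i+a}: i\in\mathbb Z_n\}$. If the edges of a perfect matching are taken from $M_{a_1},\ldots,M_{a_n}$, then summing the indices on the two sides gives
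\begin{equation}\label{eq:zero}
a_1+\cdots+a_n\equiv0\pmod n.
\end{equation}

\begin{observation}\label{obs:lower}
For $4\le\mu\le n$ there are $n+\lfloor\mu/4\rfloor$ matchings of size $n$, with no edge in more than $\mu$ of them, that have no rainbow matching of size $n$.
\end{observation}
\begin{proof}
Put $r=\lfloor\mu/4\rfloor$, $m=n+r$ and $t=\lceil m/\mu\rceil<n$. Start with $a_i=\lfloor(i-1)/\mu\rfloor$ for $1\le i\le m$. Increase $a_m,a_{m-1},\ldots$ by $1$ in turn, stopping when the sum of all terms is $-1$ modulo $n$. The terms then lie in $\{0,\ldots,t\}$, and no value occurs more than $\mu$ times. By \eqref{eq:zero}, a rainbow perfect matching of $M_{a_1},\ldots,M_{a_m}$ would omit $r$ terms whose sum is $-1$ modulo $n$. But this sum lies between $0$ and $rt\le(m+\mu)/4<n-1$.
\end{proof}

\begin{observation}\label{obs:path}
Let $F=M_0\setminus\{x_0y_0\}$, let $1\le t<n$, and let $\U$ consist of $\mu$ copies of each of $M_1,\ldots,M_t$, so that $u=|\U|=\mu t$. Then every $\U$-rainbow $F$-AAP has length at least $\mu n/u$. If $u<\sqrt{\mu n}$, there is no such path.
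\end{observation}
\begin{proof}
By \eqref{eq:zero}, the shifts used on the path sum to a positive multiple of $n$. So its length is at least $n/t=\mu n/u$. The length is also at most $u$.
\end{proof}

\section{Branches and links}

Fix a matching $F$, a family $\U$ of matchings, and a finite set $V$ containing all their vertices.

\begin{definition}
A {\em frame} is a set $X$ of edges outside $F$, with distinct colors of $\U$ assigned to them, such that $F$ is a maximum matching of the graph $H=(V,F\cup X)$. The assigned colors are {\em spent}.
\end{definition}

Given a frame, let $D$ be the set of vertices missed by some maximum matching of $H$. Let $A$ be the set of vertices outside $D$ with a neighbor in $D$, and let $C=V\setminus(D\cup A)$. The components of $H[D]$ are called {\em blocks}. We use the Gallai--Edmonds theorem in the following form.

\begin{theorem}\cite[Theorem 3.2.1]{lp}
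Every maximum matching of $H$ consists of a perfect matching of $H[C]$, a matching inside each block that misses exactly one of its vertices, and edges matching the vertices of $A$ into distinct blocks.
\end{theorem}

Thus $\kappa_F(B)=1$ for every block $B$, the number of blocks is $|A|+|V|-2|F|$, and
\begin{equation}\label{eq:ge}
2|F|=2|A|+|C|+\sum_{B}(|B|-1).
\end{equation}

A rung that meets no edge of $X$ is a component of $H$, and so lies in $C$. Call the frame {\em tidy} if $C$ contains no other rungs. The empty frame is tidy.

\begin{definition}
A {\em branch} is a path $v_0\,s_1\,\ol{s_1}\,\ldots\,s_j\,\ol{s_j}$, where $j\ge0$, $v_0\in D$ and $s_1,\ldots,s_j\in C$, with distinct unspent colors assigned to its edges outside $F$. Its {\em origin} is the block containing $v_0$, and it {\em ends} at its last vertex. A {\em link} is a branch followed by one more edge, in a further unspent color, leading to a vertex of $D$ outside the origin.
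\end{definition}

To {\em add} a branch or a link is to put its edges outside $F$ into $X$, with their colors.

\begin{lemma}\label{lem:add}
Suppose that a branch or a link of length $\ell$ is added to a tidy frame, and that $F$ remains a maximum matching. Then the new frame is tidy, $D$ does not shrink, and the rungs leaving $C$ are exactly those of $C$ on the path, of which there are at most $\ell$. Moreover:
\begin{enumerate}
\item for a branch, its end belongs to the new $D$, and $|A|$ grows by at most $\ell$;
\item for a link, $|A|$ decreases.
\end{enumerate}
\end{lemma}
\begin{proof}
Primes refer to the new frame. Every maximum matching of $H$ is maximum in $H'$, so $D\subseteq D'$ and $A\subseteq D'\cup A'$. Take a maximum matching of $H$ missing $v_0$. By tidiness it contains all the rungs $s_i\ol{s_i}$. Switching it along the path from $v_0$ to $\ol{s_i}$ shows that $\ol{s_i}\in D'$, and hence $s_i\in D'\cup A'$. The other rungs of $C$ meet no edge of $X'$. So the new frame is tidy, and $A'\subseteq A\cup\{s_1,\ldots,s_j\}$. This proves everything but (2).

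For a link, the same argument applied from the other end gives $s_i\in D'$. So the whole link lies in one block of $H'$, which contains two blocks of $H$. Every vertex of $D'\setminus D$ lies on the link or in $A$, so every block of $H'$ contains a block of $H$. Therefore the number of blocks decreases, and with it $|A|$.
\end{proof}

\section{Branches and alternating paths}

This section is devoted to Theorem~\ref{thm:path} and its consequences.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $L$ be the least integer such that $L\ge10$ and $2^L\ge30Ln/\mu$. Then $L=O(\log(2n/\mu))$. Put
\[
\theta=10L\mu,\qquad x=10^7L^4\mu\Big(1+\frac nu\Big),\qquad \gamma=\frac{u}{1000L}.
\]
We have $L^7\mu n/u=O(u/K^2)$ and $L^7\mu=O(\sqrt{\mu n})=O(u/K)$. So, if $K$ is large enough,
\begin{equation}\label{eq:par}
400L^2x\le\gamma .
\end{equation}
In particular $2\theta\le 2x\le\gamma\le u/10^4$. It suffices to find a rainbow $F$-AAP of length at most $2x$. Assume that there is none.

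Here is the plan.
\begin{enumerate}[(i)]
\item Starting from the empty frame, we add short branches and links, following five rules.
\item We show that one of the rules always applies, so that the process continues until $|X|\ge x$.
\item We bound the number of times each rule is used, and conclude that $|X|<x$.
\end{enumerate}

Call a branch {\em short} if its length is at most $L+1$, and a link {\em short} if its length is at most $2L+2$. We stop as soon as $|X|\ge x$, so $|X|\le2x$ throughout. By Berge's theorem and our assumption, $F$ remains a maximum matching, and Lemma~\ref{lem:add} applies at every step. At least $0.999u$ colors are unspent at all times.

The steps are grouped into {\em rounds}. A round ends once at least $\theta/2$ colors have been spent in it. Let $U$ be the set of colors that were unspent at the start of the current round. Whenever a step is being chosen, fewer than $\theta/2$ colors of $U$ are spent. For a vertex $v$ and a vertex set $W$, let $d(v,W)$ be the number of colors in $U$ that match $v$ to a vertex of $W$.

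Before each step we define
\begin{align*}
S_1&=\{s\in C: d(s,D)\ge\theta\},\\
S_{i+1}&=S_i\cup\{s\in C: d(s,\ol{S_i})\ge i\gamma\}\qquad(1\le i\le L),
\end{align*}
and we put $T_1=S_1$, $T_{i+1}=S_{i+1}\setminus S_i$ and $P=C\setminus S_1$.

A vertex is {\em crowded} if it is an end of an edge lying in more than $\mu$ members of $\U$. There are at most $2\mu$ crowded vertices. A vertex $v\in C$ is a {\em gate} if there is a set $J$ with
\begin{equation}\label{eq:gate}
v\in J,\qquad \ol v\notin J,\qquad \kappa_F(J)\le2,\qquad \sum_{M\text{ unspent}}\kappa_M(J)\le\frac u{40}.
\end{equation}

At each step we use the first of the following rules that can be carried out.
\begin{enumerate}[(R1)]
\item Add a short branch ending at a crowded vertex of $C$.
\item Add a short link.
\item Add a short branch ending at a vertex $v\in C$ with $d(v,P)\ge\gamma/2$.
\item Add a short branch ending in $\ol{T_{L+1}}$.
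\item Add a short branch ending at a gate.
\end{enumerate}

\begin{claim}\label{cl:reach}
Suppose that {\rm(R1)} does not apply. Let $1\le i\le L+1$ and $t\in\ol{S_i}$. Given at most $4L-i$ forbidden colors, and at most $4L-i$ forbidden rungs other than $t\ol t$, there is a branch of length at most $i$ that ends at $t$ and avoids them all.
\end{claim}
\begin{proof}
We use induction on $i$. Put $s=\ol t$. If $s\in S_1$, then at least $\theta$ colors of $U$ match $s$ into $D$. Fewer than $\theta/2+4L\le\theta$ of them are spent or forbidden, and any of the others gives a branch of length $1$.

Now let $i>1$. We may assume that $s\notin S_{i-1}$. Then $d(s,\ol{S_{i-1}})\ge\gamma$ and $t\notin\ol{S_{i-1}}$. By induction every vertex of $\ol{S_{i-1}}$ is the end of a short branch, and so is not crowded. Hence at most $8L\mu$ colors match $s$ to a vertex of $\ol{S_{i-1}}$ on a forbidden rung. Since $8L\mu+\theta<\gamma$, some color $M$, neither spent nor forbidden, matches $s$ to a vertex $t'\in\ol{S_{i-1}}$ on a rung that is not forbidden. Forbid $M$ and $st$ as well, apply the induction hypothesis to $t'$, and extend the resulting branch by $s$ and $t$.
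\end{proof}

For the next three claims, suppose that none of (R1)--(R4) applies. By Claim~\ref{cl:reach} we have $T_{L+1}=\emptyset$. Write $S=S_L=S_{L+1}$, and put
\[
Y=S\cap\ol S,\qquad E=\ol S\setminus S,\qquad O=A\cup\ol E,\qquad Q=C\setminus(S\cup\ol S).
\]
The sets $D,Y,E,O,Q$ partition $V$, and $E\cup Q=C\setminus S\subseteq P$. Let $N=D\cup Y\cup E=D\cup\ol S$.

\begin{claim}\label{cl:cluster}
The set $D\cup Y$ can be partitioned into sets $Z(B)\supseteq B$, one for each block $B$, with the following properties.
\begin{enumerate}[(a)]
\item $Z(B)\setminus B$ is a union of rungs, and every short branch ending in $Z(B)$ has origin $B$.
\item Suppose that a short branch with origin $B$ ends at $v$, and that an unspent color $M$ not used on it matches $v$ to $y\in D\cup Y$. Then $y\in Z(B)$.
\item No unspent color has an edge joining two different sets $Z(B)$.
\end{enumerate}
\end{claim}
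\begin{proof}
Let $y\in Y$. By Claim~\ref{cl:reach}, some short branch ends at $y$. Let $\pi_1,\pi_2$ be any two such branches. By the same claim, there is a branch $\pi$ of length at most $L$ ending at $\ol y$ that shares with $\pi_1$ and $\pi_2$ no color, and no rung other than $y\ol y$. If $\pi$ and $\pi_j$ had different origins, their union would be a short link. So $\pi,\pi_1,\pi_2$ have the same origin. Since the same holds with $y$ and $\ol y$ exchanged, all short branches ending at $y$ or $\ol y$ have one origin $B$. Put $y$ and $\ol y$ in $Z(B)$. This gives (a).

For (b), let $\pi$ be the given branch. If $y\in D\setminus B$, then $\pi$ followed by $vy$ is a short link, which is impossible. So let $y\in Y$. If the rung $y\ol y$ lies on $\pi$, then an initial segment of $\pi$ ends at $y$ or $\ol y$, and (a) gives $y\in Z(B)$. Otherwise take a branch $\pi'$ of length at most $L$ ending at $y$ that avoids $M$ and the rungs and colors of $\pi$. The union of $\pi$, $vy$ and $\pi'$ is not a short link, so $\pi'$ has origin $B$, and $y\in Z(B)$.

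Finally, every vertex of $Z(B)$ is the end of a short branch avoiding any given color. So (c) follows from (a) and (b).
\end{proof}

Call the sets $Z(B)$ {\em clusters}. Every cluster $Z$ has odd size and satisfies $\kappa_F(Z)=1$. Since $|C|=|Y|+2|E|+|Q|$, equation \eqref{eq:ge} becomes
\begin{equation}\label{eq:ge2}
2|F|=2|O|+|Q|+\sum_Z(|Z|-1).
\end{equation}

Let $\Sigma$ be the set of vertices of $E\cup Q$ that some unspent color matches into $N$. Note that $\ol\Sigma\subseteq O\cup Q$. For an unspent color $M$, let $p(M)$ be the number of vertices of $\Sigma$ that $M$ matches into $N$. Let $q(M)$ be the number of vertices of $\ol\Sigma$ that $M$ leaves unmatched or matches into $O$.

\begin{claim}\label{cl:count}
Every unspent color $M$ satisfies
\[
q(M)+\sum_Z\big(\kappa_M(Z)-1\big)<2p(M).
\]
\end{claim}
\begin{proof}
Give weight $w(v)=2$ to the vertices of $O$, weight $1$ to those of $Q$, and weight $0$ to those of $N$. For an edge $e$, let $w(e)$ be the total weight of its ends. Let $M'$ be the set of edges of $M$ that do not lie inside a cluster. Then $2|M|=2|M'|+\sum_Z(|Z|-\kappa_M(Z))$. Together with \eqref{eq:ge2} this gives
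\[
0<2|M|-2|F|=\sum_{e\in M'}\big(2-w(e)\big)-\sum_{v\notin V(M)}w(v)-\sum_Z\big(\kappa_M(Z)-1\big).
\]
An edge $e\in M'$ with $w(e)<2$ has one end in $N$ and the other in $N\cup Q$. By Claim~\ref{cl:cluster}(c) its ends do not both lie in $D\cup Y$, so it joins a vertex of $\Sigma$ to $N$. Hence the positive terms of the first sum total at most $2p(M)$.

Each vertex $v$ counted by $q(M)$ has $w(v)\ge1$. If it is unmatched, it contributes $-w(v)$ through the second sum. If it is matched into $O$ by $e$, then $2-w(e)=-w(v)$. If both ends of such an edge are counted by $q(M)$, then both lie in $O$, and $2-w(e)=-2$. So these vertices contribute at most $-q(M)$ in all.
\end{proof}

\begin{claim}\label{cl:gate}
Some short branch ends at a gate. Thus {\rm(R5)} applies.
\end{claim}
\begin{proof}
Let $s\in\Sigma$. As $s\notin S_{L+1}$, we have $d(s,N)<\theta+L\gamma\le u/500$. For a cluster $Z$ put $e(Z)=\sum_M(\kappa_M(Z)-1)\ge0$. Here and below $M$ ranges over the unspent colors. Summing Claim~\ref{cl:count} gives
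\begin{equation}\label{eq:sum}
\sum_Mq(M)+\sum_Ze(Z)<\frac{u}{250}\,|\Sigma|.
\end{equation}

Every $v=\ol s\in\ol\Sigma$ is the end of a short branch. Indeed, some unspent color $M$ matches $s$ to a vertex $t\in N$, and $t\ne v$ since $s\notin S$. Take a branch of length at most $L$ ending at $t$ that avoids $M$ and the rung $sv$, and extend it by $s$ and $v$. As (R3) does not apply, it follows that $d(v,E\cup Q)<\gamma/2$.

Call $v\in\ol\Sigma$ {\em loose} if at least $u/250$ unspent colors leave it unmatched or match it into $O$. If $v$ is not loose, then at least $0.999u-u/250-\gamma/2$ unspent colors match it into $D\cup Y$. By Claim~\ref{cl:cluster}(b), all but at most $L+1$ of them match it into one cluster $Z$. So at least $0.99u$ unspent colors match $v$ into $Z$, and we say that $v$ is {\em tied} to $Z$.

Each loose vertex contributes at least $u/250$ to the first sum in \eqref{eq:sum}. If $r\ge2$ vertices are tied to $Z$, then $e(Z)\ge0.99ur-u\ge ru/250$. Therefore \eqref{eq:sum} forces the existence of a cluster $Z$ with $e(Z)<u/250$ to which exactly one vertex $v$ is tied.

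Put $J=Z\cup\{v\}$. Then $\ol v\notin J$, since $\ol v\in E\cup Q$, and $\kappa_F(J)=2$. If $M$ matches $v$ into $Z$, then $\kappa_M(J)=\kappa_M(Z)-1$. For the remaining unspent colors, at most $0.01u$ in number, $\kappa_M(J)=\kappa_M(Z)+1$. Hence $\sum_M\kappa_M(J)\le e(Z)+0.02u<u/40$, and $v$ is a gate.
\end{proof}

So the process runs until $|X|\ge x$. Let $n_i$ be the number of steps in which (R$i$) is used. Each use of (R1) removes a crowded vertex from $C$, so
\begin{equation}\label{eq:n1}
n_1\le2\mu .
\end{equation}

\begin{claim}\label{cl:n3}
$n_3\le(8n\theta+16x^2)/\gamma$.
\end{claim}
\begin{proof}
Let $R=D\cap V(F)$. By Lemma~\ref{lem:add} at most $|X|$ rungs lie outside $C$, so $|R|\le4x$. Consider
\[
\Phi=\sum_{s\in V(F)}\min\{d(s,R),2\theta\},
\]
which lies between $0$ and $4n\theta$. Within a round $\Phi$ does not decrease.

A use of (R3) adds to $R$ a vertex $v$ that is not crowded, because (R1) does not apply. For each $s\in P$ we had $d(s,R)<\theta$, and the edge $vs$ lies in at most $\mu\le\theta$ colors. So $\Phi$ grows by at least $d(v,P)\ge\gamma/2$.

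Between rounds, each color leaving $U$ lowers $\Phi$ by at most $|R|$. At most $2x$ colors ever leave, so the total loss is at most $8x^2$. Hence $n_3\gamma/2\le4n\theta+8x^2$.
\end{proof}

\begin{claim}\label{cl:n4}
$n_4\le10\,xn\,2^{-L}/\theta$.
\end{claim}
\begin{proof}
There are at most $4x/\theta+1\le5x/\theta$ rounds. So it suffices to show that (R4) is used at most $2^{-L}\cdot2n$ times in one round. Within the round the function $d$ is fixed, and the set $P$ can only shrink.

Let $T_i^*$ be the union of the sets $T_i$ over those steps of the round at which (R4) is used. We show that $|T_{i+1}^*|\le|T_i^*|/2$ for $1\le i\le L$. For $t\in\ol{T_i^*}$, let $P_t$ be the set $P$ at the first such step at which $t\in\ol{T_i}$. At that step $t$ is the end of a short branch and (R3) does not apply, so $d(t,P_t)<\gamma/2$.

Now let $s\in T_{i+1}^*$, and consider a use of (R4) at which $s\in T_{i+1}$. Then $s\in P$ and $d(s,\ol{S_i})\ge i\gamma$. If $i>1$, then also $d(s,\ol{S_{i-1}})<(i-1)\gamma$. In either case $d(s,\ol{T_i})\ge\gamma$, and $s\in P_t$ for every $t\in\ol{T_i}$. Count the triples $(s,t,M)$ with $s\in T_{i+1}^*\cap P_t$, $t\in\ol{T_i^*}$ and $st\in M\in U$. We obtain $\gamma|T_{i+1}^*|\le(\gamma/2)|T_i^*|$, as required.

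It follows that $|T_{L+1}^*|\le2^{-L}\cdot2n$. Each use of (R4) removes a vertex of $T_{L+1}^*$ from $C$.
\end{proof}

\begin{claim}\label{cl:n5}
$n_5\le5\mu+14\mu n/u$.
\end{claim}
\begin{proof}
Each use of (R5) comes with a rung $v\ol v$ and a set $J$ as in \eqref{eq:gate}. These rungs are distinct, since each leaves $C$ at its step. The set $J$ separates the ends of its own rung and of at most one other. Go through the uses of (R5) in order, keeping a set unless its rung is separated by a set kept earlier. We keep sets $J_1,\ldots,J_k$, where $n_5/2\le k\le n$.

Divide $V$ into {\em atoms}, two vertices being in the same atom if no $J_i$ separates them. Each $J_i$ splits an atom formed by its predecessors. So there are at least $k+1$ atoms, and at least $k$ of them lie inside $\bigcup J_i$. Each $J_i$ has at most one vertex outside $V(F)$, so $|\bigcup J_i|\le3n$. Call an atom inside $\bigcup J_i$ {\em small} if it has at most $u/(2\mu)$ vertices, none of them crowded. At most $2\mu+6\mu n/u$ atoms inside $\bigcup J_i$ are not small.

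Let $U^*$ be the set of colors that are unspent at the end of the process. By \eqref{eq:gate}, there are at most $ku/40$ triples $(i,M,z)$ in which $M\in U^*$ and $z$ is a vertex of $J_i$ that $M$ does not match inside $J_i$.

Pick one vertex $y$ in each small atom. At most $u/2$ colors match $y$ inside its atom. So at least $0.499u$ colors $M\in U^*$ leave $y$ unmatched or match it to another atom. Each such pair $(y,M)$ yields a triple $(i,M,z)$ as above, where $z$ is $y$ or the vertex matched to $y$ by $M$. A triple arises from at most two pairs. So the number of small atoms is at most $(ku/20)/(0.499u)\le k/9$. Therefore $8k/9\le2\mu+6\mu n/u$, and the claim follows from $n_5\le2k$.
\end{proof}

Put $b=n_1+n_3+n_4+n_5$. By Lemma~\ref{lem:add}, each of these $b$ steps raises $|A|$ by at most $L+1$, while each use of (R2) lowers it. So $n_2\le(L+1)b$, and
\[
x\le|X|\le(L+1)b+(2L+2)(L+1)b\le3L^2b .
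\]
On the other hand, \eqref{eq:n1} and Claims \ref{cl:n3}--\ref{cl:n5} give
\[
3L^2b\le42L^2\mu\Big(1+\frac nu\Big)+\frac{24L^2n\theta}{\gamma}+\frac{48L^2x^2}{\gamma}+\frac{3Ln}{2^L\mu}\,x .
\]
The second term equals $240000\,L^4\mu n/u$, so the first two terms are each at most $x/10$ by the definition of $x$. The third is at most $x/8$ by \eqref{eq:par}. The fourth is at most $x/10$ by the definition of $L$. Thus $3L^2b<x$, a contradiction.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}
Let $F$ be a rainbow matching of maximum size, and suppose that $|F|<n$. The colors not assigned to edges of $F$ form a $\mu$-scattered family $\U$ of more than $K\sqrt{\mu n}\log^4(2n/\mu)$ matchings, each larger than $F$. By Theorem~\ref{thm:path} there is a $\U$-rainbow $F$-AAP. Switching $F$ along it gives a larger rainbow matching, a contradiction. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
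For (1), choose $0<\delta<1$ so that $K\sqrt t\log^4(2/t)\le\varepsilon$ for all $0<t\le\delta$. If $\delta n<1$ the conclusion is trivial. Otherwise Theorem~\ref{thm:main} shows that the family is not $\lfloor\delta n\rfloor$-scattered, which is the assertion.

For (2), take the $\delta$ corresponding to $\varepsilon=1/2$, and put $c=\delta^3/9$. A counterexample $(M_1,\ldots,M_m)$ to Conjecture~\ref{conj} has $n\ge2$, and so $m\ge2n-1\ge3n/2$. By (1), some edge lies in more than $cn$ matchings, and $\sum_{i,j}|M_i\cap M_j|>(\delta n)^3$. Since $m\le3n$ by Theorem~\ref{thm:3n}, the average of $|M_i\cap M_j|$ exceeds $cn$.
\end{proof}

\section{A generalization to partly scattered families}

So far the whole family was assumed to be scattered. Since the paths given by Theorem~\ref{thm:path} are short, a small scattered subfamily can supply many of them in succession. The remaining colors then only have to provide a nearly complete rainbow matching, and for this we use the following result.

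\begin{theorem}\cite[Section 3]{mps}\label{thm:mps}
If $n$ is sufficiently large, then any $n$ matchings of size $n$ in any graph have a rainbow matching of size at least $n-20n^{7/8}$.
\end{theorem}

\begin{theorem}\label{thm:partly}
Let $n$ be sufficiently large and $1\le\mu\le n^{1/9}$. Let $\M$ consist of $n$ arbitrary matchings of size $n$, together with a $\mu$-scattered family of
\[
s=\big\lceil\sqrt\mu\,n^{15/16}\log^3n\big\rceil
\]
further matchings of size $n$. Then $\M$ has a rainbow matching of size $n$.
\end{theorem}
\begin{proof}
Note that $s\le n$. By Theorem~\ref{thm:mps}, the $n$ arbitrary colors have a rainbow matching $F$ of size at least $n-20n^{7/8}$. Suppose that $|F|<n$ and that at least $s/2$ of the scattered colors have never been used. Then Theorem~\ref{thm:path} applies to these colors, and gives an $F$-AAP that uses $O(\mu n\log^4n/s)$ of them. Switch $F$ along this path, and repeat.

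There are at most $20n^{7/8}$ repetitions. The number of scattered colors used in them is
\[
O\big(\mu n^{15/8}\log^4n/s\big)=O\big(s/\log^2n\big),
\]
which is less than $s/2$. So the procedure continues until $|F|=n$.
\end{proof}

Taking $\mu=1$ gives:

\begin{corollary}
For sufficiently large $n$, Conjecture~\ref{conj} holds for every family that contains $n^{0.94}$ pairwise edge-disjoint matchings.
\end{corollary}

\begin{remark}
For $4\le\mu\le n$, the number of colors beyond $n$ that a $\mu$-scattered family may need lies between $\mu/4$ and $K\sqrt{\mu n}\log^4(2n/\mu)+1$. We do not know its true order. By Observation~\ref{obs:path}, an upper bound much below $\sqrt{\mu n}$ cannot come from augmenting an arbitrary rainbow matching with its unused colors alone.
\end{remark}

\end{document}
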